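\documentclass[amsmath,amssymb,pra]{revtex4-2}
\usepackage{bm,amsthm}
\newcommand{\mbfx}{{\bf x}}
\newcommand{\mbfy}{{\bf y}}
\newcommand{\mbfd}{{\bf d}}
\newcommand{\mbfg}{{\bf g}}
\newcommand{\mbfh}{{\bf h}}
\newcommand{\mbfw}{{\bf w}}
\newcommand{\mbfz}{{\bf z}}
\newcommand{\mbfk}{{\bf k}}
\newcommand{\mbfn}{{\bf n}}
\newcommand{\mbfJ}{{\bf J}}
\newcommand{\mbfM}{{\bf M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\haf}{haf}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The exact limit to training multi-photon events in Gaussian boson sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far training can raise the probability of a multi-photon event in Gaussian boson sampling. For arbitrary detectors and any Gaussian state, the joint probability of given outcomes is at most a product of single-detector constants. The bound is sharp when the outcomes come in conjugate pairs. In particular, Gaussian light yields one photon in each of $n$ modes with probability at most $2^{-n}$, and only products of twin beams reach this value. If each counter collects many modes, the sharp limit for even $n$ becomes $e^{-n/2}$. For identical squeezers we obtain all the interferometers that maximize a given collision-free pattern, and loss functions that vanish exactly on them.
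\end{abstract}

\maketitle

\section{Introduction}
Machine learning is now a common tool for designing quantum optical circuits. Gaussian boson sampling (GBS)~\cite{Hamilton} is a natural target, because squeezers and interferometers can be tuned by gradient descent~\cite{Banchi2020,Conti,Kolarovszki}.

Conti~\cite{Conti} encoded the characteristic function of a GBS device in a neural network and trained an interferometer to favor chosen photon patterns. In simulations with six modes, the probabilities of selected two- and four-photon events grew substantially. Such simulations do not tell us whether the trained circuit is optimal, or how much more can be gained from additional modes, stronger squeezing or displacements.

The largest probability that a Gaussian state gives to a pattern is also the Gaussian fidelity of the corresponding Fock state. For one photon it equals $3\sqrt3/(4e)\simeq0.478$~\cite{Filip,Lami}. For the pattern $(1,1)$, Lachman and Filip~\cite{Lachman} proposed a threshold curve with maximum $1/4$ and supported it by Monte Carlo sampling. Hahn \emph{et al.}~\cite{Hahn} found the same value numerically, noting that its optimality was not proved. As they observed, $1/4>0.478^2$, so the Gaussian fidelity is not multiplicative. Entanglement between two modes helps, and one may suspect that entanglement among many modes helps more.

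For many modes, Lim and Oh~\cite{LimOh} bounded GBS probabilities by using quasiprobability distributions. For $n$ identical undisplaced squeezers with one photon each on average, their estimate bounds the pattern $(1,\dots,1)$ by about $0.751^n$. Recent works optimize the heralding probability of prescribed target states~\cite{Fiurasek,Kuchar} and prove exponential lower bounds on the Gaussian rank~\cite{Wei}. To our knowledge, the optimum over all Gaussian states, and even its exponential rate, has not been determined.

Here we show that, for outcomes that come in pairs, entanglement beyond pairs gives no advantage. We prove a product bound for arbitrary detectors (Theorem~\ref{th:product}). For single photons it gives
\begin{equation}
\langle 1,\dots,1|\rho|1,\dots,1\rangle\le 2^{-n}
\label{eq:headline}
\end{equation}
for every $n$-mode Gaussian state $\rho$, including mixed and displaced states, with equality possible for every even $n$ (Theorem~\ref{th:single}). This solves the pattern optimization problem of Ref.~\cite{Conti} for any number of modes and any collision-free pattern (Theorem~\ref{th:train}).

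The proof borrows two ideas. The first is to reflect an almost optimal configuration, as in the chessboard estimates of statistical mechanics~\cite{FILS}. The second is that a small random part of a large system is weakly correlated at a suitably chosen scale, as in de Finetti arguments~\cite{BH}. Our single-detector constant is a Gaussian analogue of the quantity used by Bravyi \emph{et al.}~\cite{Bravyi} to decide when the stabilizer fidelity is multiplicative. Their proof relies on a normal form for tripartite stabilizer states, whereas ours uses estimates in the phase space.

Section~\ref{sec:chi} compares Gaussian states through the characteristic functions of their square roots. Section~\ref{sec:obs} proves the product bound. Section~\ref{sec:GBS} evaluates it for photon counters, and Sec.~\ref{sec:train} applies it to training. Section~\ref{sec:con} summarizes the results and their limits.

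\section{Characteristic function of the square root of a state}\label{sec:chi}
For $m$ modes, let $\hat{\bf R}$ be the column of the $2m$ quadratures, with $[\hat R_j,\hat R_k]=\imath J_{jk}$. For a real row vector $\mbfx$, let $D(\mbfx)=e^{\imath\mbfx\hat{\bf R}}$. A trace-class operator $K$ is determined by its characteristic function $\chi_K(\mbfx)=\Tr[KD(\mbfx)]$. The Gaussian state $\rho_{\mbfg,\mbfd}$ has
\begin{equation}
\chi(\mbfx)=e^{-\frac14\mbfx\mbfg\mbfx^\top+\imath\mbfx\mbfd}.
\end{equation}
A real symmetric $\mbfg$ is a covariance matrix if and only if $\mbfg\pm\imath\mbfJ\ge0$, and the vacuum has $\mbfg={\bf 1}$. We denote Schatten norms by $\|\cdot\|_p$ and the operator norm by $\|\cdot\|$. A bar on an operator denotes complex conjugation in the Fock basis.

We use the following standard facts~\cite{Weedbrook,BhatiaJain,Bhatia}.
\begin{enumerate}
\item[(a)] Every covariance matrix has a Williamson form $\mbfg=\mbfM(\bigoplus_i\nu_i{\bf 1}_2)\mbfM^\top$, with $\mbfM$ symplectic and $\nu_i\ge1$. If $\mbfg\le\mbfh$, the ordered symplectic eigenvalues obey $\nu_i(\mbfg)\le\nu_i(\mbfh)$.
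\item[(b)] For a pure state, an orthogonal symplectic matrix brings $\mbfg$ to the form $\bigoplus_i{\rm diag}(\lambda_i,1/\lambda_i)$ with $\lambda_i\ge1$. Since $\mbfg\ge\mbfM\mbfM^\top$ in (a), every Gaussian state is a mixture of displaced copies of one pure Gaussian state, and every covariance matrix satisfies $\Tr\mbfg^{-1}\le\Tr\mbfg$.
\item[(c)] The geometric mean $X\#Y$ of positive semidefinite matrices is monotone in both arguments and covariant under invertible congruences. It equals $(XY)^{1/2}$ when $X$ and $Y$ commute.
\end{enumerate}

A thermal state is proportional to $[(\nu-1)/(\nu+1)]^{\hat n}$. Its square root is therefore proportional to the thermal state with $\tilde\nu=\nu+\sqrt{\nu^2-1}$. Together with (a), this gives the known formula~\cite{Banchi2015}
\begin{equation}
\rho_{\mbfg,\mbfd}^{1/2}=(\det\tilde\mbfg)^{1/4}\rho_{\tilde\mbfg,\mbfd},\qquad
\tilde\mbfg=\mbfM\Big(\bigoplus_i\tilde\nu_i{\bf 1}_2\Big)\mbfM^\top ,
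\label{eq:sqrt}
\end{equation}
where the prefactor follows from $\Tr\rho_{\tilde\mbfg,\mbfd}^2=(\det\tilde\mbfg)^{-1/2}$. By (c),
$\tilde\mbfg=\mbfg+(\mbfg+\imath\mbfJ)\#(\mbfg-\imath\mbfJ)$, as one checks for $\mbfM={\bf 1}$. Hence $\mbfg\le\mbfh$ implies $\tilde\mbfg\le\tilde\mbfh$.

A detector outcome is described by a bounded operator $E\ge0$. For a state $\sigma$, define
\begin{equation}
\theta(E,\sigma)=\|E^{1/2}\sigma^{1/2}E^{1/2}\|_2=\|E^{1/2}\sigma^{1/4}\|_4^2,
\end{equation}
and set
\begin{equation}
\Theta_E(\mbfg)=\sup_\mbfd\theta(E,\rho_{\mbfg,\mbfd}),\qquad
\Lambda(E)=\sup_\mbfg\Theta_E(\mbfg).
\end{equation}
For $E=|\psi\rangle\langle\psi|$, one has $\theta=\langle\psi|\sigma^{1/2}|\psi\rangle$. Conjugation preserves Gaussian states, so $\Lambda(\bar E)=\Lambda(E)$. Moreover $0<\Lambda(E)\le\|E\|$ for $E\ne0$, because thermal states with $\nu>1$ have full support.

The first lemma controls the dependence of $\Theta_E$ on the covariance matrix, uniformly in $E$.

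\begin{lemma}\label{lem:compare}
Let $\mbfg\le\mbfh$ be covariance matrices on at most $m$ modes, with $\log(\det\mbfh/\det\mbfg)\le c$. Then $\Theta_E(\mbfg)\le C\,\Theta_E(\mbfh)$ and $\Theta_E(\mbfh)\le C\,\Theta_E(\mbfg)$, where
\begin{equation}
\log C=\frac14\log\frac{\det\tilde\mbfh}{\det\tilde\mbfg}\le\frac c4+\frac{\sqrt{mc}}2 .
\label{eq:C}
\end{equation}
\end{lemma}

\begin{proof}
Let $K_\mbfg=\rho_{\mbfg,0}^{1/2}$. Its characteristic function is $\chi_\mbfg(\mbfx)=(\det\tilde\mbfg)^{1/4}e^{-\mbfx\tilde\mbfg\mbfx^\top/4}$, so
$\chi_\mbfh=C\chi_\mbfg\,e^{-\mbfx(\tilde\mbfh-\tilde\mbfg)\mbfx^\top/4}$.
Since $\tilde\mbfh\ge\tilde\mbfg$, the last factor is a Gaussian average of plane waves. Multiplying a characteristic function by a plane wave displaces the operator. Thus there is a probability measure $\omega$ with
\begin{equation}
K_\mbfh=C\int D(\mbfy)K_\mbfg D(-\mbfy)\,\omega(d\mbfy).
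\label{eq:mix}
\end{equation}
Conversely, $\chi_\mbfg$ and $\chi_\mbfh$ are multiples of normal densities with covariances $2\tilde\mbfg^{-1}\ge2\tilde\mbfh^{-1}$, and $\int\chi_\mbfg=C\int\chi_\mbfh$. Hence $\chi_\mbfg(\mbfx)=C\int\chi_\mbfh(\mbfx+2\mbfy)\,\omega'(d\mbfy)$ for a probability measure $\omega'$. The identity $D(\mbfy)D(\mbfx)D(\mbfy)=D(\mbfx+2\mbfy)$ turns this into
\begin{equation}
K_\mbfg=C\int D(\mbfy)K_\mbfh D(\mbfy)\,\omega'(d\mbfy).
\label{eq:sup}
\end{equation}
For any two displacement operators $D$ and $D'$, H\"older's inequality gives
\[
\|E^{1/2}DK_\mbfh D'E^{1/2}\|_2\le\|E^{1/2}DK_\mbfh^{1/2}\|_4\,\|K_\mbfh^{1/2}D'E^{1/2}\|_4\le\Theta_E(\mbfh),
\]
and likewise for $\mbfg$. Both comparisons follow by displacing Eqs.~(\ref{eq:mix}) and (\ref{eq:sup}) and using the triangle inequality.

To bound $C$, write $\nu_i=\nu_i(\mbfg)$ and $\nu_i(\mbfh)=e^{s_i}\nu_i$. By (a), $s_i\ge0$ and $2\sum_is_i\le c$. Then
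\[
\log\frac{\tilde\nu_i(\mbfh)}{\tilde\nu_i(\mbfg)}
=s_i+\log\frac{1+\sqrt{1-e^{-2s_i}\nu_i^{-2}}}{1+\sqrt{1-\nu_i^{-2}}}
\le s_i+\sqrt{1-e^{-2s_i}}\le s_i+\sqrt{2s_i}.
\]
The quantity $\log C$ is half the sum of the left-hand sides, and $\sum_i\sqrt{2s_i}\le\sqrt{mc}$. This proves Eq.~(\ref{eq:C}).
\end{proof}

\section{Product observables}\label{sec:obs}
Consider $n$ detectors. Detector $j$ collects its own finite group of modes, which we call a site, and its target outcome is $E_j$. For a set $A$ of sites, let $E_A=\bigotimes_{j\in A}E_j$, and let $\rho_A$ and $\mbfg_A$ be the reduced state and covariance matrix. The quantity to be optimized is
\begin{equation}
F(E)=\sup_{\rho\ {\rm Gaussian}}\Tr[\rho E].
\end{equation}
By (b), pure states suffice.

\begin{theorem}\label{th:product}
For any bounded operators $E_0,\dots,E_{n-1}\ge0$ on distinct sites,
\begin{equation}
F\Big(\bigotimes_jE_j\Big)\le\prod_j\Lambda(E_j),\qquad \Lambda(E_j)^2=F(E_j\otimes\bar E_j).
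\label{eq:product}
\end{equation}
Consequently, $F$ is multiplicative on conjugate pairs:
\begin{equation}
F\Big(\bigotimes_j(E_j\otimes\bar E_j)\Big)=\prod_jF(E_j\otimes\bar E_j).
\label{eq:mult}
\end{equation}
\end{theorem}

The proof needs two more lemmas. To an operator $K$ we associate the vector $|K\rangle\rangle$ whose Fock amplitudes are the matrix elements of $K$. For $E,E'\ge0$,
\begin{equation}
\langle\langle K|E\otimes E'|K\rangle\rangle=\|E^{1/2}K\bar E'^{\,1/2}\|_2^2 .
\label{eq:vec}
\end{equation}
We call $|\sigma^{1/2}\rangle\rangle$ the reflection of $\sigma$. It is the canonical purification, with marginals $\sigma$ and $\bar\sigma$, and
\begin{equation}
\langle\langle\sigma^{1/2}|E\otimes\bar E|\sigma^{1/2}\rangle\rangle=\theta(E,\sigma)^2.
\label{eq:refl}
\end{equation}
The reflection of a Gaussian state is Gaussian. Indeed, by (a), it is obtained from a product of two-mode squeezed vacua by applying $V\otimes\bar V$, with $V$ a Gaussian unitary.

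\begin{lemma}\label{lem:reflect}
For a pure state $|G\rangle$ and a set $A$ of sites with complement $A^c$,
\begin{equation}
\langle G|E_A\otimes E_{A^c}|G\rangle\le\theta(E_A,\rho_A)\,\theta(E_{A^c},\rho_{A^c}),
\end{equation}
where $\theta=1$ for the empty set.
\end{lemma}

\begin{proof}
Write $|G\rangle=|K\rangle\rangle$, so that $KK^\dagger=\rho_A$ and $K^\dagger K=\bar\rho_{A^c}$. The singular value decomposition gives $K=\rho_A^{1/4}X\bar\rho_{A^c}^{1/4}$, with $X$ a partial isometry. Insert this in Eq.~(\ref{eq:vec}) and use $\|YXZ\|_2\le\|Y\|_4\|Z\|_4$.
\end{proof}

Lemma~\ref{lem:reflect} and Eq.~(\ref{eq:refl}) already give $F(E\otimes\bar E)=\Lambda(E)^2$. The next lemma shows that the product bound almost holds on a fixed fraction of the sites.

\begin{lemma}\label{lem:subset}
For all $m$, $b$ and $\delta>0$ there is an $\epsilon>0$, independent of $n$, with the following property. Consider a pure Gaussian state on $n$ sites, each with at most $m$ modes and with $\Tr\mbfg_{\{j\}}\le b$. Then there is a set $A$ with $|A|\ge\epsilon n$ and
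\begin{equation}
\theta(E_A,\rho_A)\le e^{\delta|A|}\prod_{j\in A}\Lambda(E_j).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of a scale.} Let $\lambda_i\ge1$ be as in (b), let $\log_+=\max(\log,0)$, and define
\[
\Sigma(L)=\sum_i\Big[L\log_+\frac{\lambda_i}{L}+\frac{\min(\lambda_i,L)^2}{L}\Big].
\]
Direct integration gives $\int_0^\infty\Sigma(L)\,dL/L=3\sum_i\lambda_i\le3bn$. Hence, for any $\eta>0$, there is an $L\in[1,e^{3b/\eta}]$ with $\Sigma(L)\le\eta n$.

Put $\lambda_i'=\min(\lambda_i,L)$. In the basis of (b), define $\mbfg'$ with eigenvalues $(\lambda_i',1/\lambda_i')$ and $\mbfg''$ with eigenvalues $(\lambda_i,1/\lambda_i')$. Then $\mbfg'$ is the covariance matrix of a pure state, $\mbfg''\ge\mbfg$, and $\mbfg''\ge\mbfg'$. Also,
\begin{equation}
\det\mbfg=\det\mbfg'=1,\qquad\log\det\mbfg''\le\frac{\eta n}{L},\qquad\|\mbfg'\|_2^2\le2\eta nL.
\label{eq:scale}
\end{equation}

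\emph{Choice of the sites.} Let $a=\lceil n/L\rceil$, and draw $A$ uniformly among the sets of $a$ sites. Let $\mbfw=\bigoplus_{j\in A}\mbfg'_{\{j\}}$, which is the covariance matrix of a product state. For $n\ge2$, two given distinct sites both belong to $A$ with probability
\[
\frac{a(a-1)}{n(n-1)}\le\frac{2a}{nL}.
\]
By Eq.~(\ref{eq:scale}), we can therefore fix $A$ so that $\|\mbfw-\mbfg'_A\|_2^2\le4\eta a$. For $n=1$ this holds trivially. The matrix $\mbfw-\mbfg'_A$ is traceless and has order at most $2ma$. Its positive part $\mbfz$ thus satisfies
\begin{equation}
\Tr\mbfz=\tfrac12\|\mbfw-\mbfg'_A\|_1\le a\sqrt{2m\eta}.
\end{equation}

\emph{A common upper bound.} The covariance matrix $\mbfh=\mbfg''_A+\mbfz$ obeys $\mbfh\ge\mbfg_A$ and $\mbfh\ge\mbfg'_A+\mbfz\ge\mbfw$. We now compare determinants.

Schur complements of positive matrices are monotone, so $\det\mbfg''_A/\det\mbfg_A\le\det\mbfg''/\det\mbfg$. The same holds with $\mbfg'$ in place of $\mbfg$. Fischer's inequality gives $\det\mbfw\ge\det\mbfg'_A$. From Eq.~(\ref{eq:scale}) we obtain
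\[
\log\frac{\det\mbfg''_A}{\det\mbfg_A}\le\eta a,\qquad\log\frac{\det\mbfg''_A}{\det\mbfw}\le\eta a .
\]
By (b), $\Tr(\mbfg''_A)^{-1}\le\Tr\mbfg_A^{-1}\le ba$. Using $\log(1+u)\le\sqrt u$,
\[
\log\frac{\det\mbfh}{\det\mbfg''_A}\le\|\mbfz^{1/2}(\mbfg''_A)^{-1/2}\|_1\le\sqrt{\Tr\mbfz\;\Tr(\mbfg''_A)^{-1}}\le a\sqrt b\,(2m\eta)^{1/4}.
\]
Thus $\log(\det\mbfh/\det\mbfg_A)$ and $\log(\det\mbfh/\det\mbfw)$ are both at most $\gamma a$, with $\gamma=\eta+\sqrt b\,(2m\eta)^{1/4}$.

Apply Lemma~\ref{lem:compare} twice, passing from $\mbfg_A$ to $\mbfh$ and from $\mbfh$ to $\mbfw$:
\[
\theta(E_A,\rho_A)\le\Theta_{E_A}(\mbfg_A)\le e^{a(\gamma/2+\sqrt{m\gamma})}\,\Theta_{E_A}(\mbfw).
\]
Every Gaussian state with covariance matrix $\mbfw$ is a product over sites, so $\Theta_{E_A}(\mbfw)\le\prod_{j\in A}\Lambda(E_j)$. Finally, choose $\eta$ so small that $\gamma/2+\sqrt{m\gamma}\le\delta$, and take $\epsilon=e^{-3b/\eta}$.
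\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
We may assume that all $E_j\ne0$. Fix a pure Gaussian state $|G_0\rangle$, and let $m$ and $b$ bound the number of modes and the covariance trace of each of its sites.

A \emph{configuration} is a pure Gaussian state $|G\rangle$ on any number $n'\ge1$ of sites, together with an operator $E'_l$ for each site $l$. We require that $E'_l$ be one of $E_0,\bar E_0,\dots,E_{n-1},\bar E_{n-1}$, with site $l$ having the matching number of modes, and that $\Tr\mbfg_{\{l\}}\le b$. Its score is
\[
f=\frac1{n'}\log\frac{\langle G|\bigotimes_lE'_l|G\rangle}{\prod_l\Lambda(E'_l)} .
\]
Let $s$ be the supremum of the scores of all configurations, of all sizes. Then $s\le\max_j\log[\|E_j\|/\Lambda(E_j)]<\infty$.

Suppose that $s>0$, and take $\epsilon$ from Lemma~\ref{lem:subset} with $\delta=s/2$. Given a configuration, let $A$ be the set supplied by that lemma. If $A^c$ is not empty, the reflection of $\rho_{A^c}$, with the operator $E'_{A^c}\otimes\bar E'_{A^c}$, is a configuration with $2|A^c|$ sites. Here we use that conjugation only reverses the momenta, and so preserves the covariance trace of each site. Equation~(\ref{eq:refl}) and the definition of $s$ give
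\[
\theta(E'_{A^c},\rho_{A^c})\le e^{s|A^c|}\prod_{l\in A^c}\Lambda(E'_l),
\]
which also holds for empty $A^c$. Lemmas~\ref{lem:reflect} and~\ref{lem:subset} now yield
\[
f\le\frac{(s/2)|A|+s|A^c|}{n'}\le s-\frac{\epsilon s}2 .
\]
This holds for every configuration, which contradicts the definition of $s$. Hence $s\le0$, and $|G_0\rangle$ obeys Eq.~(\ref{eq:product}). Since $|G_0\rangle$ was arbitrary, no restriction on the energy remains.

In Eq.~(\ref{eq:mult}), the upper bound follows from Eq.~(\ref{eq:product}), and the lower bound follows by taking products over pairs.
\end{proof}

In particular, if $E=\bar E$, then $F(E^{\otimes n})=\Lambda(E)^n$ for every even $n$. This covers all detectors that are diagonal in the Fock basis, including those with losses and dark counts.

\section{Gaussian boson sampling with arbitrary Gaussian light}\label{sec:GBS}
Let $\Pr(\bar\mbfn)$ be the probability of the photon pattern $\bar\mbfn=(\bar n_0,\dots,\bar n_{n-1})$. Theorem~\ref{th:product} gives
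\begin{equation}
\Pr(\bar\mbfn)\le\prod_j\Lambda_{\bar n_j},\qquad\Lambda_k=\sup_\sigma\,\langle k|\sigma^{1/2}|k\rangle,
\label{eq:pattern}
\end{equation}
where $\sigma$ runs over \emph{single-mode} Gaussian states and $\Lambda_0=1$. If every nonzero occupation appears an even number of times, the product is the exact supremum of $\Pr(\bar\mbfn)$.

We now evaluate the constant for one photon. We allow a counter to collect several modes, as happens when frequency or polarization is not resolved. Put
\[
\kappa_m=\Big(\frac m{m+1}\Big)^{m+1},
\]
which increases from $\kappa_1=1/4$ toward $1/e$. By a \emph{unit twin beam} we mean a state $\sum_{k\ge0}2^{-(k+1)/2}e^{\imath k\phi}|k,k\rangle$. Each of its modes is in the thermal state $\tau$ with one photon on average.

\begin{theorem}\label{th:single}
Let $n$ counters collect $m_0,\dots,m_{n-1}$ modes of a Gaussian state. The probability that each registers exactly one photon is at most
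\begin{equation}
\prod_j\sqrt{\kappa_{m_j}}<e^{-n/2}.
\label{eq:multi}
\end{equation}
The product is attained when $n$ is even and all $m_j$ are equal. For $m_j=1$ it equals $2^{-n}$, and it is attained if and only if the $n$ modes are in a product of unit twin beams.
\end{theorem}

\begin{proof}
\emph{The constant.} Let $\Pi$ project on the one-photon subspace of $m$ modes. We show that $\Lambda(\Pi)^2=\kappa_m$ and that this supremum is attained. The bound and its attainment then follow from Theorem~\ref{th:product} and Eq.~(\ref{eq:refl}).

For $\sigma=\rho_{\mbfg,\mbfd}$, define
\[
\mu=(\tilde\mbfg-{\bf 1})(\tilde\mbfg+{\bf 1})^{-1},\qquad
y=\tfrac12\mbfd^\top({\bf 1}-\mu)\mbfd,\qquad v=\tfrac12\Tr\mu^2 .
\]
Then $\|\mu\|<1$ and $y\ge0$. Let $|{\bm\alpha}\rangle$ be the coherent state with mean quadratures $\mbfk$. Equation~(\ref{eq:sqrt}) and the Q-representation of a Gaussian state give
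\begin{equation}
e^{|{\bm\alpha}|^2}\langle{\bm\alpha}|\sigma^{1/2}|{\bm\alpha}\rangle
=\det({\bf 1}-\mu^2)^{1/4}\exp\Big[-y+\mbfk^\top({\bf 1}-\mu)\mbfd+\tfrac12\mbfk^\top\mu\mbfk\Big].
\end{equation}
The coefficients of $\alpha_j^*\alpha_l$ are the entries of the one-photon block:
\begin{equation}
\Pi\sigma^{1/2}\Pi=\det({\bf 1}-\mu^2)^{1/4}e^{-y}\,(H+{\bm\beta}{\bm\beta}^\dagger).
\label{eq:block}
\end{equation}
Here the real and imaginary parts of ${\bm\beta}$ are the components of $({\bf 1}-\mu)\mbfd/\sqrt2$, and
\[
H_{jl}=\tfrac12\big[\mu_{2j,2l}+\mu_{2j+1,2l+1}+\imath(\mu_{2j+1,2l}-\mu_{2j,2l+1})\big].
\]
Thus $|H_{jl}|^2$ is at most half the sum of the squared entries in the corresponding $2\times2$ block of $\mu$.

Interferometers commute with $\Pi$, so we may take ${\bm\beta}=(\beta,0,\dots,0)^\top$ with $\beta$ real. Then
$y=\beta^2[({\bf 1}-\mu)^{-1}]_{00}\ge\beta^2/(1-\mu_{00})$.
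The entry $H_{00}+\beta^2$ is nonnegative because $\sigma^{1/2}\ge0$. By the Cauchy--Schwarz inequality,
\begin{align*}
(H_{00}+\beta^2)^2&\le\big[y+(\tfrac12-y)\mu_{00}+\tfrac12\mu_{11}\big]^2\\
&\le\big[y+(\tfrac12-y)^2+\tfrac14\big]\,(y+\mu_{00}^2+\mu_{11}^2)
=(1+2y^2)\,\frac{y+\mu_{00}^2+\mu_{11}^2}2 .
\end{align*}
Adding the other entries gives $\|H+{\bm\beta}{\bm\beta}^\dagger\|_2^2\le(1+2y^2)(y/2+v)$. We apply the arithmetic--geometric mean inequality first to the determinant, and then to the $m+1$ factors containing $v$:
\begin{align}
\theta(\Pi,\sigma)^2&\le e^{-2y}(1+2y^2)\Big(\frac y2+v\Big)\Big(1-\frac vm\Big)^m\nonumber\\
&\le\kappa_m\,e^{-2y}(1+2y^2)\Big(1+\frac y{2m}\Big)^{m+1}.
\label{eq:theta}
\end{align}

The factor multiplying $\kappa_m$ is smaller than one for every $y>0$. For $m=1$, the Taylor series of $e^{2y}$ through fifth order gives
\[
e^{2y}-(1+2y^2)\Big(1+\frac y2\Big)^2\ge y\Big[1+\Big(\frac{y^3}6-\frac y4\Big)+\Big(\frac{4y^4}{15}-\frac{2y^2}3\Big)\Big]\ge y\Big[1-\frac16-\frac5{12}\Big]>0 .
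\]
For $m\ge2$ we have $(1+\frac y{2m})^{m+1}\le e^{3y/4}$, and
\[
e^{5y/4}-1-2y^2\ge y\Big(\frac54-\frac{39}{32}y+\frac{125}{384}y^2\Big)>0,
\]
since the quadratic has negative discriminant.

Hence $\theta(\Pi,\sigma)^2\le\kappa_m$. Equality holds for the thermal state with $\mbfd=0$ and $\mu=(m+1)^{-1/2}{\bf 1}$. For $m=1$, equality requires $y=0$ and $H_{00}^2=v=1/2$. This forces $\mu={\bf 1}/\sqrt2$, that is, $\sigma=\tau$.

\emph{The optimal states.} Let all $m_j=1$, and suppose first that a pure state attains $2^{-n}$. By Eq.~(\ref{eq:refl}) and the bound just proved, $\theta(E_A,\rho_A)\le2^{-|A|}$ for every set $A$. Lemma~\ref{lem:reflect} then forces equality for every $A$. Taking $|A|=1$ shows that each mode is in the state $\tau$, so $\mbfd=0$. Taking $|A|=2$ shows that the reflection of each two-mode marginal is an undisplaced four-mode state with $\Pr(1,1,1,1)=1/16$.

Any undisplaced pure Gaussian state has the form~\cite{Hamilton}
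\begin{equation}
|G\rangle=\det({\bf 1}-BB^\dagger)^{1/4}\exp\Big(\tfrac12\sum_{jl}B_{jl}\hat a_j^\dagger\hat a_l^\dagger\Big)|0\rangle,\qquad B=B^\top,\quad\|B\|<1.
\label{eq:B}
\end{equation}
For four modes, put $u=\frac14\Tr BB^\dagger$. The hafnian of $B$ satisfies
\[
|\haf B|=|B_{01}B_{23}+B_{02}B_{13}+B_{03}B_{12}|\le\tfrac12\sum_{j<l}|B_{jl}|^2\le u .
\]
Therefore
\[
\Pr(1,1,1,1)=|\haf B|^2\det({\bf 1}-BB^\dagger)^{1/2}\le u^2(1-u)^2\le\tfrac1{16}.
\]
Equality requires $\sqrt2B$ to be unitary with zero diagonal. After multiplying $B$ by a phase, it also requires $B_{23}=B_{01}^*$, $B_{13}=B_{02}^*$ and $B_{12}=B_{03}^*$. Orthogonality of row $0$ to the other rows then reads
\[
B_{02}B_{03}=B_{01}B_{03}=B_{01}B_{02}=0 .
\]
So the four-mode state is a product of two unit twin beams.

It follows that every two-mode marginal of the original state is either $\tau\otimes\tau$ or a unit twin beam. Each mode is mixed while the whole Gaussian state is pure, so each mode has a nonzero covariance block with some other mode. These two modes form a unit twin beam, which is pure and factors out. The state is therefore a product of unit twin beams. Conversely, every such product attains $2^{-n}$.

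Finally, decompose an arbitrary optimal Gaussian state as in (b). Almost every displaced component must be optimal, and hence have zero mean. The mixture is then trivial, and the state is pure.
\end{proof}

For odd $n$, Eq.~(\ref{eq:headline}) is sharp up to a constant factor. The pure single-mode state with $\mu={\rm diag}(-\frac12,\frac12)$, displaced along the first axis with $y=1$, gives $3\sqrt3/(4e)$ in Eq.~(\ref{eq:block}). Together with $(n-1)/2$ unit twin beams, it reaches $\frac{3\sqrt3}{2e}\,2^{-n}>0.955\times2^{-n}$.

Losses, thermal noise and discarding modes all preserve Gaussianity. Theorem~\ref{th:single} therefore bounds the probability of a fixed heralding pattern of $n$ single photons in any Gaussian circuit without feed-forward. By linearity it also holds for mixtures of Gaussian states. An $n$-fold single-photon probability above $e^{-n/2}$ thus certifies quantum non-Gaussian light, however many modes each counter collects.

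\section{Optimal training of Gaussian boson sampling}\label{sec:train}
In the setup of Ref.~\cite{Conti}, $n$ squeezed vacua cross a trainable interferometer and then a fixed random one. If the trainable stage is universal, the total transfer matrix $U$ ranges over all unitaries. After the squeezing phases are absorbed in $U$, the output is the state~(\ref{eq:B}) with $B=U\,{\rm diag}(\tanh r_j)\,U^\top$.

Consider the pattern with one photon in each mode of a set $S$ and none elsewhere. We take $p=|S|$ even, since odd patterns do not occur. Its probability is~\cite{Hamilton}
\begin{equation}
\Pr(S)=|\haf B_S|^2\det({\bf 1}-BB^\dagger)^{1/2},
\label{eq:PS}
\end{equation}
where $B_S$ is the principal submatrix on $S$.

A \emph{pairing matrix} is a symmetric matrix with zero diagonal and exactly one nonzero entry, of modulus one, in each row. Apply Theorem~\ref{th:single} to the $p$-mode state~(\ref{eq:B}) with $B=W/\sqrt2$. We find that every complex symmetric $p\times p$ matrix with $\|W\|<\sqrt2$ obeys
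\begin{equation}
|\haf W|^4\,\det(2\cdot{\bf 1}-WW^\dagger)\le1,
\label{eq:haf}
\end{equation}
with equality exactly for pairing matrices. One consequence is $|\haf W|\le\|W\|^{p/2}$. This scale already appears as the additive error of the hafnian estimator in Ref.~\cite{LimOh2}. Below we also need the determinant factor and the cases of equality.

\begin{theorem}\label{th:train}
(i) For identical squeezers with $t=\tanh r>0$,
\begin{equation}
\max_U\Pr(S)=t^p(1-t^2)^{n/2}.
\label{eq:opt}
\end{equation}
An interferometer is optimal if and only if, for some partition $\mathcal P$ of $S$ into pairs, the loss function
\begin{equation}
\mathcal L_{\mathcal P}=\sum_{\{j,l\}\in\mathcal P}\langle(\hat n_j-\hat n_l)^2\rangle
\label{eq:loss}
\end{equation}
vanishes. Every partition can be realized.

(ii) If the squeezers are also trained, subject to $0\le\tanh r_j\le t$, the maximum is $[t^2(1-t^2)]^{p/2}$ for $t^2\le1/2$, and $2^{-p}$ for $t^2\ge1/2$.
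\end{theorem}

\begin{proof}
(i) The matrix $W=(UU^\top)_S$ has $\|W\|\le1$, so the determinant in Eq.~(\ref{eq:haf}) is at least one. Hence $|\haf W|\le1$, with equality exactly for pairing matrices. By Takagi's factorization, every symmetric unitary has the form $UU^\top$. This includes the direct sum of any pairing matrix on $S$ with the identity. Equation~(\ref{eq:PS}) then gives Eq.~(\ref{eq:opt}).

From Eq.~(\ref{eq:B}),
\[
(\hat n_j-\hat n_l)|G\rangle=\sum_k(B_{jk}\hat a_j^\dagger-B_{lk}\hat a_l^\dagger)\,\hat a_k^\dagger|G\rangle .
\]
The Bargmann function of $|G\rangle$ has no zeros, so this vector vanishes only if the polynomial in the creation operators vanishes. That happens exactly when rows $j$ and $l$ of $B$ are zero apart from $B_{jl}=B_{lj}$. Since $B/t$ is unitary, $\mathcal L_{\mathcal P}=0$ if and only if $W$ is a pairing matrix with pairs $\mathcal P$.

(ii) Write the singular values of $B_S$ as $t\sqrt{u_i}$, with $0\le u_i\le1$. They do not exceed the corresponding $p$ largest singular values of $B$, so $\det({\bf 1}-BB^\dagger)\le\prod_i(1-t^2u_i)$. Equation~(\ref{eq:haf}) with $W=B_S/t$ gives
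\[
\Pr(S)\le t^p\prod_{i=1}^{p}\Big(\frac{1-t^2u_i}{2-u_i}\Big)^{1/2}.
\]
For $t^2\le1/2$, each ratio is nondecreasing in $u_i$ and hence at most $1-t^2$. The resulting bound is attained when $B/t$ is a pairing matrix on $S$ and zero elsewhere. For $t^2\ge1/2$, unit twin beams are allowed, and Theorem~\ref{th:single} shows that they are optimal.
\end{proof}

Reference~\cite{Conti} uses $n=6$ and $\sinh^2r\simeq1$. At $\sinh^2r=1$, Eq.~(\ref{eq:opt}) gives $1/16$, $1/32$ and $1/64$ for two, four and six photons. The last value cannot be exceeded by any Gaussian source.

The loss function of Ref.~\cite{Conti} is $\exp\langle(\hat n_0-\hat n_1)^2\rangle$. By Theorem~\ref{th:train}, its global minimizers are exactly the optimal interferometers for $(1,1,0,0,0,0)$. For $(1,1,1,1,0,0)$, the same minimizers give the probability $|(UU^\top)_{23}|^2/32$, which can take any value between $0$ and $1/32$. Adding $\langle(\hat n_2-\hat n_3)^2\rangle$, as in Eq.~(\ref{eq:loss}), makes every global minimizer optimal. For any number of photons, this loss involves only derivatives of $\chi$ up to fourth order, and no large hafnian has to be computed.

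\section{Conclusions}\label{sec:con}
We have reduced the optimization of paired detection events over all many-body Gaussian states to a problem for a single detector. For an even number $n$ of single photons in $n$ modes, the optimum is $2^{-n}$, and twin beams are the only optimal sources. With multimode counters, the supremum is $e^{-n/2}$. These values are exact benchmarks for any method of training GBS.

The result also fixes the Gaussian extent of the boson sampling input. The extent is the least squared $\ell_1$ weight of a superposition of Gaussian states, possibly continuous, that equals a given state~\cite{Hahn}. Equation~(\ref{eq:headline}) shows that it is at least $2^n$ for $|1\rangle^{\otimes n}$. Extracting $|1,1\rangle$ from unit twin beams by a Fourier integral over $\phi$ has weight $2$, so the extent is exactly $2^n$ for even $n$.

Some questions remain open. For odd $n$ we have located the single-photon optimum only within five percent. We have not evaluated the constants $\Lambda_k$ of Eq.~(\ref{eq:pattern}) in closed form for $k\ge2$. Finally, our results characterize the global optima of training, but not the rate at which a particular optimizer approaches them.

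\end{document}
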